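\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\pr}{pr}

\title{Sub-Riemannian connections of optimal differential order}
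\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a sub-Riemannian manifold of step $s$ with constant symbol has a canonical Cartan connection whose grading of the tangent bundle depends only on the $s$-jet of the cometric, and whose affine connection depends only on the $(s+1)$-jet. Both orders are optimal for every $s\geq2$. The connection satisfies the normalization of Grong and Slov\'ak in homogeneity one, but it is extended from the horizontal bundle by a new rule. We prove that their extension condition forces orders of at least $2s-2$ and $2s-1$. The orders $s$ and $s+1$ are also reached on all equiregular manifolds. The main step is a rigidity theorem for vector fields on a Carnot group that are Killing up to a finite order.
\end{abstract}

\maketitle

\section{Introduction}
The Levi-Civita connection is computed from one derivative of the metric. We want to determine how many derivatives are needed for a canonical connection on a sub-Riemannian manifold $(M,E,g)$ of step $s$. For constant symbols, a canonical Cartan connection was found by Morimoto \cite{Mor08}, and Grong \cite{Gro20} described it as a grading of $TM$ together with an affine connection. Seeking a connection that is easier to compute, Grong and Slov\'ak \cite[Theorem~1.1]{GS25} normalize only the curvature of homogeneity one. This fixes a partial connection along $E$, which they extend by taking Lie brackets. Without constant symbol, there are constructions in corank one \cite{EN16,BCM26} and under a nondegeneracy assumption \cite{Hla12}.

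The normalization in homogeneity one takes $s$ derivatives of the cometric $g^*\in\Gamma(S^2TM)$, and each bracket in the extension takes one more. We show that nearly all of these further derivatives can be avoided. Our connection has the following properties.
\begin{enumerate}[$\bullet$]
\item It agrees with the connection of \cite{GS25} in homogeneity one. In particular, it has the same partial connection.
\item Its grading has order at most $s$ and its affine connection has order at most $s+1$. For the connection of \cite{GS25}, these orders are at least $2s-2$ and $2s-1$ in general.
\item No natural construction in step $s\geq 2$ has lower orders.
\end{enumerate}
Here a construction is \emph{natural} if it commutes with local isometries. It has \emph{order at most $r$} if its components at $x$ in local coordinates are smooth functions of the jet $j^r_xg^*$.

To state the result, let $E=E^1\subset\dots\subset E^s=TM$ be the flag generated by brackets, and let $\gr=\bigoplus_j E^j/E^{j-1}$. An \emph{$E$-grading} is a splitting $TM=TM_1\oplus\dots\oplus TM_s$ of the flag, which we also regard as an isomorphism $I:TM\to\gr$. Suppose that the symbol is constant, so that all the Carnot algebras $\gr_x$ are isometric. By \cite[Section~3.3]{GS25}, adapted Cartan connections $\psi$ correspond to pairs $(I,\nabla)$, where the affine connection $\nabla$ preserves the splitting, the metric, and the bracket of $\gr$ transported by $I$. We write $\kappa$ for the curvature of $\psi$, $T$ for the torsion of $\nabla$, and $\iso\subset\operatorname{End}TM$ for the infinitesimal isometries of the fibers of $\gr$. As in \cite{GS25}, $\partial$ and $\partial_b$ are the Lie algebra differentials of the symbol for the adjoint and the trivial action, and $\partial_b^{-1}$ is the pseudo-inverse.

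Our extension uses \emph{normal charts}. These are coordinates and an orthonormal frame around a point, subject to orthogonality conditions on the $s$-jet of the frame; see Section~\ref{sec:Normal}.

\begin{theorem}\label{th:main}
Let $(M,E,g)$ have constant symbol and step $s\geq2$. Exactly one adapted Cartan connection $\psi=(I,\nabla)$ satisfies the following two conditions.

\emph{(Normalization condition)} The curvature of homogeneity one satisfies
\begin{equation}\label{Norm}
\partial_b^{-1}\kappa_1=0,\qquad \partial^*\kappa_1=\partial^*\partial_b^{-1}\partial_b\kappa_1 .
\end{equation}

\emph{(Extension condition)} Each $I_x$ is induced by a normal chart at $x$ whose frame is parallel in the directions of $E_x$, and
\begin{equation}\label{Tors}
\langle T(w,\cdot),S\rangle=0,\qquad w\in TM_2\oplus\dots\oplus TM_s,\quad S\in\iso.
\end{equation}

This connection is natural, $I$ has order at most $s$, and $\nabla$ has order at most $s+1$.
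\end{theorem}

A natural grading and a compatible connection of the same orders exist on every equiregular manifold; see Theorem~\ref{th:equi}. For the lower bounds, let $\R\ltimes\R^s$ and $\R\ltimes\C^s$ be the Carnot algebras in which $1\in\R$ acts by the shift $e_j\mapsto e_{j+1}$, $e_s\mapsto0$, and $e_j$ has degree $j$.

\begin{theorem}\label{th:lower}
Let $s\geq2$.
\begin{enumerate}[\rm (a)]
\item Let $\fn$ be a Carnot algebra of step $s$ that has $\R\ltimes\R^s$ as a graded quotient, for instance a free one. Manifolds with symbol $\fn$ admit no natural grading or Riemannian metric of order less than $s$, and no natural affine connection of order less than $s+1$.
\item For the symbol $\R\ltimes\C^s$, consider any natural adapted Cartan connection of finite order that satisfies the extension condition $\partial_b^{-1}\kappa=0$ of \cite{GS25}. Its grading has order at least $2s-2$, and its affine connection has order at least $2s-1$.
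\end{enumerate}
\end{theorem}

The gain over \cite{GS25} is thus $s-2$ derivatives. Morimoto's grading is not optimal either when $s\geq3$; see Remark~\ref{re:Morimoto}. The contact case of the optimal orders is due to Bekkara and Zeghib \cite{BZ11}, and the proof of (a) generalizes their example on the Heisenberg group.

We point out two limits of these results. In \cite{GS25}, the condition $\partial_b^{-1}\kappa=0$ makes the holonomy equal to the horizontal holonomy. By (b) that condition has to be given up, and we do not claim this equality for our connection. Also, lower orders remain possible for particular symbols not covered by (a).

The paper is organized as follows. Section~\ref{sec:Pairs} introduces approximate Killing fields on Carnot groups and states a rigidity theorem for them, which is proved in Section~\ref{sec:Rigid}. Section~\ref{sec:Charts} uses it to construct gradings. Theorem~\ref{th:main} is proved in Section~\ref{sec:Conn}, and the examples in Section~\ref{sec:Ex} prove Theorem~\ref{th:lower}.

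\subsection{Notation and conventions}
We grade positively. A Carnot algebra of step at most $s$ is a graded Lie algebra $\fn=\fn_1\oplus\dots\oplus\fn_s$ generated by an inner product space $\fn_1$. The bracket maps $(\wedge^2\fn)_j\to\fn_j$ induce inner products on the other layers, as in \cite[Section~2.1]{GS25}. We write $\fg_0$ for the graded derivations that are skew on $\fn_1$. They are then skew on $\fn$. We put $\fg=\fg_0\ltimes\fn$. A \emph{derivation} from a subalgebra into $\fg$ is a linear map with $\beta[Z,Z']=[\beta Z,Z']+[Z,\beta Z']$.

The group $N$ of $\fn$ is identified with $\fn$ by the exponential map. Linear coordinates on $\fn_j$ have \emph{weighted degree} $j$. In contrast, $O(r)$ always denotes a function whose Taylor series at $0$ has no terms of \emph{ordinary} degree less than $r$. A function on a subset of a jet space is called smooth if it is locally the restriction of a smooth function.

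\section{Killing pairs on Carnot groups}\label{sec:Pairs}
\subsection{Killing pairs}
Let $\fn$ have step at most $s$. It acts on functions on $N$ by the two commuting representations
$$Zf(p)=\tfrac{d}{dt}f(pe^{tZ})|_{t=0},\qquad (Z\cdot f)(p)=\tfrac{d}{dt}f(e^{-tZ}p)|_{t=0}.$$
Left translation identifies vector fields with maps $v:N\to\fn$. The Lie bracket of the left invariant field $Z$ with $v$ is $\cD_Zv=Zv+[Z,v]$, where the last bracket is pointwise. Thus $\cD$ is a representation that commutes with the dot action.

We say that $v$ has \emph{weight} $k$ if its $\fn_j$-component is a homogeneous polynomial of weighted degree $j+k$ for each $j$. A \emph{pair of weight $k$} consists of such a $v$ and a homogeneous polynomial $A:N\to\so(\fn_1)$ of weighted degree $k$. Put
$$\cK(v,A)(X)=\cD_Xv-AX,\qquad X\in\fn_1.$$
The pair is \emph{$r$-Killing} if $\cK(v,A)=O(r+1)$. In that case $(K\cdot v,K\cdot A)$ is $(r-1)$-Killing of weight $k-j$ for $K\in\fn_j$.

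\begin{theorem}\label{th:rigid}
Let $\fn$ have step at most $s$, and let $(v,A)$ be an $s$-Killing pair of weight $k$, where $1\leq k\leq s-1$. Then $A=0$ and $v=O(s+2)$.
\end{theorem}

The polynomial $\cK(v,A)$ can have ordinary degree as large as $k+s-1$. For $k\geq2$ the hypothesis is therefore weaker than the Killing equation. We will use the following form of Morimoto's theorem on exact Killing fields \cite[Proposition~1]{Mor08}:
\begin{enumerate}
\item[(M)] For any Carnot algebra, a derivation $\fn\to\fg$ that maps $\fn_1$ to $\fg_0$ and each $\fn_{j+1}$ to $\fn_j$ is zero.
\end{enumerate}

For $\xi=\xi_0+Z\in\fg$ with $\xi_0\in\fg_0$, let $\xi^\sharp(p)$ be the $\fn$-component of $\Ad_p^{-1}\xi$. Then
$$K\cdot\xi^\sharp=[K,\xi]^\sharp,\qquad \cD_K\xi^\sharp=\xi_0K,\qquad K\in\fn,$$
and $\xi$ is determined by the $1$-jet of $\xi^\sharp$ at $0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm (a)]
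\item Let $w$ have weight at most $s-1$, and let $r\geq s$. If $\cD_Xw=O(r)$ for $X\in\fn_1$, then $w=w(0)^\sharp+O(r+1)$. If the hypothesis holds for $X$ in a subspace of $\fn_1$, the conclusion holds on the subgroup which that subspace generates.
\item Let $(w,B)$ have weight $0$ and $\cK(w,B)=O(r)$. Then $dw_0$ is skew on $\fn_j$ for $j\leq r$. If $r=s$, then $B$ extends to an element of $\fg_0$ and $w=B^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $X(\Ad_pw)=\Ad_p\cD_Xw$. A nonconstant component $f$ of $\Ad_pw$ thus has weighted degree $d<2r$ and satisfies $Xf=O(r)$. We must show that $f=O(r+1)$. By the Poincar\'e--Birkhoff--Witt theorem, it suffices to prove $Z_1\cdots Z_qf(0)=0$ when $q\leq r$, the $Z_i$ are homogeneous with degrees adding up to $d$, and $Z_q$ has the least degree $j$. Expand $Z_q$ in words of $j$ horizontal letters. This gives derivatives of order $q+j-2$ of functions $Xf$. If $q=1$ or $j=1$, then $q+j-2<r$ is clear. Otherwise $q+j-2\leq qj/2\leq d/2<r$. The same proof works on a subgroup.

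(b) The $\fn_j$-component of $\cK(w,B)$ has weighted degree $j-1$, so it vanishes for $j\leq r$. Work modulo $\fn_{>r}$. If $\cD_Zw$ and $\cD_{Z'}w$ are constant, then so is
$$\cD_{[Z,Z']}w=[Z,\cD_{Z'}w]+[\cD_Zw,Z'].$$
Hence $Z\mapsto\cD_Zw=dw_0(Z)$ is a graded derivation of $\fn/\fn_{>r}$ extending $B$, and it is skew. If $r=s$, then $w-B^\sharp$ vanishes at $0$ and is killed by every $\cD_Z$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:der}
Let $\fa$ be a graded ideal and $\beta:\fa\to\fg$ a linear map such that $Z\cdot w=(\beta Z)^\sharp+O(r+1)$ for $Z\in\fa$.
\begin{enumerate}[\rm (a)]
\item If $r\geq2$, then $\beta$ is a derivation.
\item For $K\in\fn$ and $Z\in\fa$ we have $Z\cdot K\cdot w=(\beta_KZ)^\sharp+O(r)$, where $\beta_K=\ad_K\beta-\beta\ad_K$. If $\beta$ is a derivation, so is $\beta_K$.
\item If $(w,B)$ is $r$-Killing and $\beta\fa\subset\fn$, then for $X\in\fa_1$,
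$$-\beta\Ad_pX=\Ad_p\big(B(p)X-[X,w(p)]\big)+O(r+1).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from $[K,Z]\cdot w=K\cdot Z\cdot w-Z\cdot K\cdot w$. For (c), insert $Xw(p)=-((\Ad_pX)\cdot w)(p)$ into $\cK(w,B)=O(r+1)$.
\end{proof}

\subsection{Two nilpotency lemmas}
\begin{lemma}\label{lem:central}
Let $\fa$ be a proper ideal of $\fn$ and $\alpha:\fa\to\fn$ a derivation. Then
$$\{c\in\fn\,:\,[c,\fn]\subset\fa,\ \alpha[c,\fa]\subset\fa\}$$
strictly contains $\fa$.
\end{lemma}
\begin{proof}
Put $\fa^0=\fn$, $\fa^1=\fa$, $\fa^{j+1}=[\fa,\fa^j]$ for $j\geq1$, and $\fl_{-j}=\fa^j/\fa^{j+1}$. We have $\alpha\fa^{j+1}\subset\fa^j$. So the set contains $\fa$, and $\alpha$ induces a derivation $\bar\alpha:\fl_{<0}\to\fl_{\leq0}$ of degree one. If the action of the nilpotent algebra $\fl_0=\fn/\fa$ on $\fl_{-1}$ has a nonzero kernel, this kernel contains a nonzero central element. Any lift $c$ satisfies $[c,\fa]\subset\fa^2$, and we are done.

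Otherwise let $\fl=\bigoplus_j\fl_j$ be the Tanaka prolongation of $\fl_{\leq0}$ \cite{Tan70}. This is a graded Lie algebra in which $\fl_j$ embeds in $\operatorname{Hom}(\fl_{-1},\fl_{j-1})$ for $j\geq0$, and $\fl_1$ consists of the derivations $\fl_{<0}\to\fl_{\leq0}$ of degree one. In particular $\bar\alpha\in\fl_1$, each $\fl_j$ is finite dimensional, and $\fl_0$ acts nilpotently on each $\fl_j$.

We claim that a product $\ad u_1\cdots\ad u_n$ of $n\geq1$ homogeneous elements of total degree zero has trace $t_j=0$ on every $\fl_j$. If all $u_i$ lie in $\fl_0$, this follows from Engel's theorem. Otherwise some factor has degree $d\neq0$. By induction on $n$, the numbers $t_j$ do not depend on the order of the factors. Moving this factor from one end of the product to the other gives $t_j=t_{j+d}$. Since $\fl_j=0$ for $j\ll0$, the claim follows.

These products span an algebra of traceless, hence nilpotent, operators on $\fl_0$. By Engel's theorem they all kill some $\bar c\neq0$. Then $\bar c$ is central in $\fl_0$, and for $Z\in\fl_{-1}$ we get $0=[[\bar\alpha,\bar c],Z]=\bar\alpha[\bar c,Z]$. Any lift of $\bar c$ lies in the set.
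\end{proof}

\begin{lemma}\label{lem:line}
Let $L$ be a subspace, with an inner product, of a finite dimensional space $W$. Let $D,\Psi\in\operatorname{End}W$ with $D^r=0$, and let $B(t)$ be an $\so(L)$-valued polynomial of degree at most $r$ with $B(0)=0$. If
$$\Psi e^{tD}X=e^{tD}B(t)X+O(t^{r+1}),\qquad X\in L,$$
then $B=0$.
\end{lemma}
\begin{proof}
The $L^*$-valued polynomials $\lambda e^{tD}|_L$, $\lambda\in W^*$, form a space that is closed under differentiation. Let $F_j\subset L^*$ consist of the $t^j$-coefficients of its members that are $O(t^j)$. Then $L^*=F_0\supset F_1\supset\dots\supset F_r=0$. Suppose that $B(t)=t^qB_q+O(t^{q+1})$ with $B_q\neq0$, so that $1\leq q\leq r$. The hypothesis gives $F_jB_q\subset F_{j+q}$ for $j\leq r-q$. For larger $j$ we get $F_jB_q\subset F_{r-q}B_q=0$. Thus $B_q$ is nilpotent and skew, a contradiction.
\end{proof}

\section{Rigidity of Killing pairs}\label{sec:Rigid}
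We prove Theorem~\ref{th:rigid} by induction on $s$. It is empty for $s=1$, so let $s\geq2$ and assume it for $s-1$. It suffices to show $A=0$, since Lemma~\ref{lem:basic}(a) with $r=s+1$ then gives $v=O(s+2)$.

\subsection{Passing to a quotient}
The induction hypothesis enters through the next lemma.

\begin{lemma}\label{lem:quot}
Let $\fb\supset\fn_s$ be a graded ideal, with quotient map $\pi$. Let $(w,B)$ be $(s-1)$-Killing, of weight between $1$ and $s-2$. If $\pi(Z\cdot w)=O(s)$ for all $Z\in\fb$, then $\pi w=O(s+1)$ and $B$ takes values in $\so(\fb_1)$, that is, $B$ vanishes on $\fn_1\cap\fb_1^\perp$.
\end{lemma}
\begin{proof}
The right invariant fields of $\fb$ frame the fibers of $\pi$. Hence $\pi w=\bar w\circ\pi+O(s+1)$, where $\bar w$ is the restriction of $\pi w$ to $\fb^\perp\cong\fn/\fb$. It follows that
$$(\cD_{\pi X}\bar w)\circ\pi=\pi BX+O(s),\qquad X\in\fn_1.$$
Since $B$ has degree less than $s$, taking $X\in\fb_1$ shows that $B$ preserves $\fb_1$. It then preserves the complement as well. So $\bar w$, together with the restriction of $B$, is an $(s-1)$-Killing pair for $\fn/\fb$. By induction $\bar w=O(s+1)$. The equation now gives $B\fn_1\subset\fb_1$, and $B$ is skew.
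\end{proof}

\subsection{The linear terms of $A$}
Let $(v,A)$ be as in Theorem~\ref{th:rigid}. Apply Lemma~\ref{lem:basic} to $Z\cdot v$ for $Z\in\fn_{\geq k}$. We obtain a map $\alpha:\fn_{\geq k}\to\fg$ that lowers degrees by $k$ and satisfies
\begin{equation}\label{alpha}
Z\cdot v=(\alpha Z)^\sharp+O(s+1).
\end{equation}
It is a derivation by Lemma~\ref{lem:der}. For $Y\in\fn_k$, the element $B_Y=\alpha Y\in\fg_0$ extends $Y\cdot A$.

\begin{lemma}\label{lem:linear}
We have $B_Y=0$ for all $Y\in\fn_k$.
\end{lemma}
\begin{proof}
\emph{Step 1.} The layer $\fn_k$ generates a Carnot algebra on which $\fg_0$ acts by skew derivations. Applying (M) to the derivation that $\alpha$ induces on it gives
\begin{equation}\label{trivial}
B_Y\fn_k=0,\qquad Y\in\fn_k.
\end{equation}
This proves the lemma for $k=1$. Let $k\geq2$.

Fix $Y$ and write $B=B_Y$ and $D=\ad_Y$. The closure of $\exp(\R B)$ is a compact group of isometries of $\fn$ that fixes $Y$ and $B$. It acts on the $s$-Killing pairs of weight $k$, and averaging over it does not change $B_Y$. When we prove a statement about this one $Y$ and $B$, we may therefore assume that $\alpha$ commutes with $B$. We do so in Steps 2 and 4.

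\emph{Step 2.} We claim that
\begin{equation}\label{quad}
\langle Y,[B_YK,K']\rangle=0,\qquad K\in\fn_i,\quad K'\in\fn_{k-i},\quad 0<i<k.
\end{equation}
We have $\alpha D=D\alpha+B$ on $\fn_{>k}$, and $\alpha D=0$ on $\fn_k$ by \eqref{trivial}. The graded endomorphism $P=\alpha D$ of $\fn$ commutes with $B$ and satisfies $PD=D(P+B)$. Hence
$$\alpha^jD^j=P(P+B)\cdots(P+(j-1)B),$$
which vanishes for large $j$. Complexify, extending the inner product bilinearly. On an eigenspace of $B$ with eigenvalue $\mu\neq0$, the map $P$ is then diagonalizable, with eigenvalues $-l\mu$ for integers $l\geq0$. If $PK=-l\mu K$ there, then $PD^{l+1}K=\mu D^{l+1}K$, so $D^{l+1}K=0$.

By \eqref{trivial}, it suffices to prove $\langle Y,[K,K']\rangle=0$ when
$$BK=\mu K,\quad BK'=-\mu K',\quad PK=-l\mu K,\quad PK'=l'\mu K',$$
with $\mu\neq0$ and $l,l'\geq0$. Put $\epsilon_j=\langle Y,\alpha^j[D^jK,K']\rangle$. For $j\geq1$ and $Z\in\fn_{jk}\cap\ker B$, we have $\alpha^jDZ=\alpha D\alpha^{j-1}Z=0$. Therefore
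$$\langle Y,\alpha^j[D^{j-1}K,DK']\rangle=-\epsilon_j,\qquad j\geq1.$$
For $j\geq2$ both entries of this bracket lie in $\fn_{>k}$, so
$$\alpha[D^{j-1}K,DK']=(j-2-l)\mu[D^{j-2}K,DK']+l'\mu[D^{j-1}K,K'].$$
Thus $\epsilon_j=(j-2-l-l')\mu\epsilon_{j-1}$. The factor is nonzero for $2\leq j\leq l+1$, and $\epsilon_{l+1}=0$. Hence $\epsilon_1=0$.

Now consider $w=K\cdot K'\cdot v$, which has weight zero. By Lemma~\ref{lem:basic}(b) with $r=s-1\geq k$, the map $dw_0$ is skew on $\fn_k$. This holds for complex $K,K'$ by bilinearity. Two applications of Lemma~\ref{lem:der}(b) give
\begin{align*}
-dw_0(Y)=(Y\cdot w)(0)&=[K,[K',B]]+[K,PK']+[K',PK]+\alpha[DK,K']\\
&=(1+l+l')\mu[K,K']+\alpha[DK,K'].
\end{align*}
Pairing with $Y$ yields $(1+l+l')\mu\epsilon_0+\epsilon_1=0$. So $\epsilon_0=0$, and \eqref{quad} follows.

\emph{Step 3.} Identity \eqref{quad} holds for the original pair and every $Y$. Using \eqref{trivial}, the polarization of \eqref{quad}, and \eqref{quad} itself, we find
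$$\langle Y',[B_Y^2K,K']\rangle=-\langle Y',[B_YK,B_YK']\rangle=\langle Y,[B_{Y'}K,B_YK']\rangle=0$$
for all $Y'\in\fn_k$. Since $B=B_Y$ is skew, $B^2\fn=B\fn$. Hence $B\fn+[B\fn,B\fn]$ vanishes in degree $k$. This space is an ideal, because $\fn=\ker B\oplus B\fn$ and $[\ker B,B\fn]\subset B\fn$. It therefore contains the ideal $\fk$ generated by $B\fn_1$. Now $\fk\supset B\fn$ and $\fk_{j+1}=[\fn_1,\fk_j]$, so $\fk_{\geq k}=0$. We conclude that
\begin{equation}\label{short}
B\fn_{\geq k}=0,\qquad [B\fn,\fn_{\geq k}]=0.
\end{equation}

\emph{Step 4.} Suppose that $B\neq0$. Choose $0\neq K\in B\fn_j$ with $j$ maximal, so that $j<k$. For $Z\in\fn_{>k}$, \eqref{short} gives $\alpha Z\in\ker B$, and so
$$\alpha_KZ=[K,\alpha Z]\in B\fn_{>j}=0.$$
By Lemma~\ref{lem:der}(b), we may apply Lemma~\ref{lem:quot} to $K\cdot v$ with $\fb=\fn_{>k}$. It shows that $K\cdot v=O(s+1)$ modulo $\fn_{>k}$. But $(Y\cdot K\cdot v)(0)=\alpha_KY=-BK$ is a nonzero element of $\fn_j$. This is a contradiction.
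\end{proof}

\subsection{The remaining terms}
\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Suppose that $A\neq0$. Let $\fa$ be the largest ideal with $\fa\cdot A=0$. It is graded and proper, and it contains $\fn_{\geq k}$ by Lemma~\ref{lem:linear}. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:der}(a), formula \eqref{alpha} defines a homogeneous derivation $\alpha:\fa\to\fn$. Let $\fh$ be the subalgebra generated by $\fh_1=\fn_1\cap\fa_1^\perp$, and let $H$ be its group. Then $\fn=\fh+\fa$. By Lemma~\ref{lem:central} there is a homogeneous $c\in\fh\setminus\fa$ with
$$[c,\fn]\subset\fa,\qquad\alpha[c,\fa]\subset\fa.$$
Its degree is less than $k$. Since $\R c+\fa$ is an ideal, $c\cdot A\neq0$.

\emph{Step 1.} The map $\Phi=\alpha_c$ is a derivation from $\fa$ to $\fa$, and $Z\cdot c\cdot v=(\Phi Z)^\sharp+O(s)$ for $Z\in\fa$. By Lemma~\ref{lem:quot} with $\fb=\fa$, the polynomial $c\cdot A$ takes values in $\so(\fa_1)$. Thus $\cD_X(c\cdot v)=O(s)$ for $X\in\fh_1$, and Lemma~\ref{lem:basic}(a) gives $c\cdot v=O(s+1)$ on $H$. In particular $\Phi(\fh\cap\fa)=0$. Lemma~\ref{lem:der}(c) becomes
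\begin{equation}\label{onH}
-\Phi\Ad_pX=\Ad_p(c\cdot A)(p)X+O(s),\qquad p\in H,\quad X\in\fa_1.
\end{equation}

\emph{Step 2.} Integrating $c\cdot v$ and $c\cdot A$ along $e^{tc}$, we see that $v(e^{tc})=O(t^{s+1})$ and $A(e^{tc})\in\so(\fa_1)$. Lemma~\ref{lem:der}(c), applied to $(v,A)$, gives
$$-\alpha e^{t\ad_c}X=e^{t\ad_c}A(e^{tc})X+O(t^{s+1}),\qquad X\in\fa_1.$$
Extend $\alpha$ linearly to $\fn$. Lemma~\ref{lem:line} shows that $A(e^{tc})=0$. Let $m\geq1$ be maximal such that the $m$-fold derivative $A'=c^m\cdot A$ is nonzero. Then $A'(0)=0$, $A'$ takes values in $\so(\fa_1)$, and its degree is at most $k-m$. In particular $m\leq s-1$.

\emph{Step 3.} Consider the graded $\fh$-module
$$W=\fn/(\fh+[\fa,\fa])=\fa/(\fh\cap\fa+[\fa,\fa]).$$
It is generated by $W_1=\fa_1$. Since $\fh\cap\fa$ acts trivially, the action $C$ of $c$ commutes with that of $\fh$. The map $\Phi$ descends to $W$. For $Z\in\fn_s$ we have $\Phi Z=[c,\alpha Z]$, so
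\begin{equation}\label{top}
\Phi W_s\subset CW.
\end{equation}
Read \eqref{onH} in $W$ and apply the dot action of $c$ to it $j$ times. This gives
\begin{equation}\label{diff}
(-1)^{j+1}\Phi C^j\Ad_pX\equiv\Ad_p(c^{j+1}\cdot A)(p)X+O(s-j)\pmod{CW}.
\end{equation}
For $j=m$ the right side is $O(s-m)$, while the left side is a polynomial of degree at most $s-1-m$. Hence $\Phi C^mW\subset CW$. Together with \eqref{top}, this shows that $\Psi=(-1)^m\Phi C^{m-1}$ descends to the $\fh$-module
$$W'=W/(CW+W_{>s-m}),$$
which still contains $\fa_1$. For $\xi\in\fh$, equation \eqref{diff} with $j=m-1$ reads in $W'$ as
$$\Psi e^{t\ad_\xi}X=e^{t\ad_\xi}A'(e^{t\xi})X+O(t^{s-m+1}).$$
Lemma~\ref{lem:line} with $r=s-m$ shows that $A'=0$ on $H$. Since $\fa\cdot A'=0$ and $N=\exp(\fa)H$, we get $A'=0$. This contradicts the choice of $m$.
\end{proof}

\section{Normal charts and canonical gradings}\label{sec:Charts}
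\subsection{Framed charts}
Let $(M,E,g)$ be equiregular of step $s\geq2$. Fix $x\in M$ and put $\fn=\gr_x$. By a \emph{frame} we mean a linear map $\sigma$ from $\fn_1=E_x$ to germs of sections of $E$ that is pointwise isometric and satisfies $(\sigma X)(x)=X$. A \emph{framed chart} consists of a frame and a germ of a diffeomorphism $\varphi:(N,0)\to(M,x)$ such that, as Taylor series,
\begin{equation}\label{chart}
\varphi^*(\sigma X)=X+\sum_{k\geq1}h_k(X),\qquad h_k(X)\text{ of weight }k-1.
\end{equation}
Taking iterated brackets in \eqref{chart} shows that $I_\varphi=(d\varphi_0)^{-1}$ is an $E$-grading at $x$. We say that it is \emph{induced} by the chart.

Such coordinates are well known \cite{Bel96,CP19}, and we recall why they exist. Extend $\sigma$ to $\fn$ so that $\sigma Z$ is a section of $E^j$ representing $Z$ at $x$ when $Z\in\fn_j$. Let $\varphi(p)$ be the image of $x$ under the time one flow of $\sigma p$. The pullback $\theta$ of the dual coframe satisfies $\mathcal{L}_{\mathcal{R}}\theta=dp-\gamma(p,\theta)$, where $\mathcal{R}$ is the radial field and $\gamma$ denotes the structure functions. This equation determines the Taylor series of $\theta$ recursively. As $\gamma$ is the bracket of $\fn$ plus terms of positive weight, $\theta$ is the Maurer--Cartan form plus terms of positive weight. This gives \eqref{chart}.

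Let $f_0$ be a linear coordinate on $\fn_d$. By \eqref{chart}, a function $f$ satisfies $\varphi^*f=f_0$ up to terms of higher weighted degree if and only if
\begin{equation}\label{system}
(\sigma X_1)\cdots(\sigma X_j)f(x)=X_1\cdots X_jf_0(0),\qquad 0\leq j\leq d,\quad X_i\in\fn_1.
\end{equation}
The right side vanishes for $j<d$, so this condition does not depend on the frame. Two framed charts therefore differ by a diffeomorphism $\phi$ of $(N,0)$ and an $\mathrm{O}(\fn_1)$-valued rotation $R$ of the frame, both equal to the identity up to terms of positive weight. Conversely, every such change preserves \eqref{chart}.

We say that a change has \emph{leading term} $(v,A)$ of weight $k$ if $\phi^*=\id+v$ and $R=\id+A$ up to terms of weight greater than $k$. Here $v$ acts on functions as a vector field. Every pair occurs: take $R=e^A$ and let $\phi$ be the identity plus the coordinate components of $v$. Such a change fixes $h_1,\dots,h_{k-1}$ and acts on the next term by
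\begin{equation}\label{change}
h_k\longmapsto h_k-\cK(v,A).
\end{equation}

\subsection{Normal charts}\label{sec:Normal}
For $k\geq2$ let $\fU_k$ be the space of all pairs of weight $k$. Let $\fU_1$ consist of the pairs $(v,0)$ of weight one with $v=O(2)$. The inner product of $\fn$ induces one on Taylor coefficients, regarded as tensors. A framed chart is \emph{normal} if
\begin{equation}\label{normal}
j^s_0h_k\perp j^s_0\cK(\fU_k),\qquad 1\leq k\leq s-1.
\end{equation}
It is \emph{strongly normal} if \eqref{normal} holds with $\fU_1$ enlarged to all pairs of weight one. Normalizing weight by weight is a classical method, as in \cite{CM74}. What matters here is that only the ordinary $s$-jet enters.

Suppose that the symbol is constant and $\psi=(I,\nabla)$ is adapted. A framed chart \emph{fits} $\psi$ if $\nabla_Y\sigma X=0$ for all $X,Y\in E_x$, and $I_\varphi I_x^{-1}-\id$ lowers degrees by at least two. This condition involves only the value of $\psi$ at $x$ up to homogeneity one. It can be arranged by a change of weight one, using $A$ and the linear part of $v$. A change with leading term of weight $k$ preserves it exactly when this term lies in $\fU_k$.

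\begin{proposition}\label{prop:grading}
\begin{enumerate}[\rm (a)]
\item Normal charts that fit $\psi$ exist, and they all induce the same grading at $x$. This grading is a smooth function of $j^s_xg^*$ and of the value of $\psi$ at $x$ up to homogeneity one.
\item On any equiregular manifold, strongly normal charts exist, and they all induce the same grading at $x$. It is a smooth function of $j^s_xg^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (a). For (b), omit $\psi$ and enlarge $\fU_1$.

Existence follows by using \eqref{change} for $k=1,\dots,s-1$ in turn.

Suppose that two normal charts fit $\psi$ and differ by a change with leading term $(v,A)\in\fU_k$, where $k\leq s-1$. By \eqref{change} and \eqref{normal}, $j^s_0\cK(v,A)$ is orthogonal to itself. The pair is thus $s$-Killing, and Theorem~\ref{th:rigid} gives $A=0$ and $v=O(s+2)$. Apply to the second chart the change associated with $(-v,0)$. This alters neither its frame nor the $(s+1)$-jet of its coordinates, so it remains normal, fits $\psi$, and induces the same grading. The two charts now differ only in weights greater than $k$. Repeating this, we may assume that they differ only in weights at least $s$. A linear vector field has weight at most $s-1$, so $d\phi_0=\id$ and the gradings agree.

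For smoothness, fix coordinates on $M$ and let $j^s_xg^*$ vary near a given value, with fixed growth vector. Gram--Schmidt applied to suitable fields $g^*(dx^i)$ gives a frame whose $s$-jet is a smooth function of $j^s_xg^*$. The same is true of the algebra $\fn$, written in a graded orthonormal basis. The linear system \eqref{system} involves only $j^s_xf$ and $j_x^{s-1}\sigma$. It is solvable, and its rank is the number of monomials of weighted degree at most $d$, which is constant. Its solution of least norm among polynomials of degree at most $s$ therefore varies smoothly. These solutions are the coordinates of a framed chart, which we adjust to fit $\psi$.

The jets $j^s_0h_k$ are smooth functions of $j_0^{s+1}\varphi$ and $j^s_x\sigma$. In each normalizing change we may take $v$ of ordinary degree at most $s+1$. On these pairs $j^s_0\cK$ is injective by Theorem~\ref{th:rigid}. Hence each change is a smooth function of the data, and so is the final grading.
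\end{proof}

\section{Canonical connections}\label{sec:Conn}
\subsection{Constant symbol}
We use two facts from \cite{GS25}. Any two adapted Cartan connections are related by $\psi=(\id+\beta)\tilde\psi$, where $\beta$ has positive homogeneity and $\kappa_1=\tilde\kappa_1+\partial\beta_1$ \cite[Section~3.2]{GS25}. For given $\tilde\psi$, the resulting linear equations \eqref{Norm} have a unique solution $\beta_1$ \cite[Section~5.1]{GS25}. Note that $\beta_1=0$ means that the partial connections on $E$ coincide and that $I\tilde I^{-1}-\id$ lowers degrees by at least two.

\begin{proof}[Proof of Theorem~\ref{th:main}]
By these facts, \eqref{Norm} determines $\psi$ up to homogeneity one and imposes nothing further. We first check that this part of $\psi$ has order at most $s$.

An orthonormal frame of $E$ presents $\gr_x$ as a quotient of the free nilpotent algebra of step $s$. The kernel is a smooth function of $j^{s-1}_xg^*$. Since the symbol is constant, it stays in one compact orbit of the orthogonal group. A local section of the orbit map gives isometries $u_x$ from a fixed model algebra to $\gr_x$, which are smooth functions of $j^{s-1}_xg^*$. Let $\tilde I$ be the orthogonal splitting of the flag for the Euclidean metric of a coordinate system. The frame $\tilde I^{-1}u$ of $TM$ is also a smooth function of $j^{s-1}_xg^*$. Declaring it parallel defines a local adapted connection $\tilde\psi$. Its curvature, and hence $\beta_1$, is a smooth function of $j^s_xg^*$, as required.

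By Proposition~\ref{prop:grading}(a), there is now exactly one grading $I$ that is consistent with this part of $\psi$ and satisfies the first half of the extension condition. It has order at most $s$.

Let $\nabla^0$ be the local connection that makes $I^{-1}u$ parallel, and let $T^0$ be its torsion. The admissible connections are $\nabla=\nabla^0+\eta$ with $\eta\in\Gamma(T^*M\otimes\iso)$, where $\eta|_E$ has already been fixed. We have
$$T=T^0+\delta\eta,\qquad \delta\eta(w,w')=\eta(w)w'-\eta(w')w.$$
The elements of $\iso$ are skew for the Riemannian metric $g_I$ pulled back from $\gr$. So $\delta$ is injective, as in the uniqueness of the Levi-Civita connection. Condition \eqref{Tors} says that $T\perp\delta\eta'$ for every $\eta'$ with $\eta'|_E=0$. It therefore has a unique solution $\eta$, which is linear in $T^0$ and $\eta|_E$. Since $\nabla^0$ is a smooth function of $j^{s+1}_xg^*$, so is $\nabla$. By uniqueness, the local solutions glue and are natural.
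\end{proof}

\subsection{Equiregular manifolds}
\begin{theorem}\label{th:equi}
Equiregular sub-Riemannian manifolds of step $s\geq2$ have a natural $E$-grading $I$ and a natural Riemannian extension $g_I$ of order at most $s$. They also have a natural affine connection of order at most $s+1$ that preserves both.
\end{theorem}
\begin{proof}
Take $I$ from Proposition~\ref{prop:grading}(b), and pull back the metric of $\gr$. Let $\nabla^I$ be the Levi-Civita connection of $g_I$ and $\pr_j$ the projection to $TM_j$. Then $\nabla=\sum_j\pr_j\nabla^I\pr_j$ has the stated properties.
\end{proof}

\begin{remark}
A diffeomorphism that fixes $x$ and $j^{s+1}_xg^*$ fixes the value of $\nabla$ at $x$. If its $1$-jet is trivial, then so is its $2$-jet. In the terminology of \cite{BZ11}, every equiregular structure of step $s$ is thus $(s+2,1)$-sub-rigid. The field $V''$ below shows that it need not be $(s+1,1)$-sub-rigid. For contact structures both statements are in \cite{BZ11}.
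\end{remark}

\section{Examples and lower bounds}\label{sec:Ex}
\subsection{Filiform and free symbols}
\begin{proof}[Proof of Theorem~\ref{th:lower}\,{\rm(a)}]
We work on the group $N$. Choose an orthonormal basis $X_1,X_2,\dots$ of $\fn_1$ such that the quotient map sends $X_2$ into $\R^s$ and kills $X_i$ for $i\geq3$. The quotient group has coordinates in which $X_1=\partial_x$ and $X_2=\sum_{j=1}^s\frac{x^{j-1}}{(j-1)!}\partial_{y_j}$. Pull back $x$ and $z=y_s$ to $N$, and put $a=x^{s-1}/(s-1)!$. The only nonzero derivatives of $x$ and $z$ along the basis are $X_1x=1$ and $X_2z=a$. Define
$$V'=zX_1^\sharp-\frac{x^s}{s!}X_2^\sharp,\qquad V''=\frac{z^2}{2}X_1^\sharp-z\frac{x^s}{s!}X_2^\sharp.$$
Both fields commute with $X_i$ for $i\geq3$. Since $X_i^\sharp=X_i+O(1)$ and $2s-1\geq s+1$, we have
\begin{align*}
\cD_{X_1}V'&=-aX_2+O(s),&\cD_{X_2}V'&=aX_1+O(s),\\
\cD_{X_1}V''&=-zaX_2+O(s+1),&\cD_{X_2}V''&=zaX_1+O(s+1).
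\end{align*}
Hence the flow of $V'$ fixes $0$ and $j_0^{s-1}g^*$, and the flow of $V''$ fixes $0$ and $j^s_0g^*$. Each flow must fix the value at $0$ of any natural object of the corresponding order.

The first flow has differential $\id+t\,dz\otimes X_1$ at $0$. For $t\neq0$ this preserves no inner product and no complement of $E^{s-1}_0$. The second flow has trivial $1$-jet and nontrivial $2$-jet, so it changes the Christoffel symbols at $0$ of every affine connection.
\end{proof}

\subsection{Complex filiform symbol}
\begin{proof}[Proof of Theorem~\ref{th:lower}\,{\rm(b)}]
Let $\zeta(t)$ be a curve in $\C^s$ such that $\zeta,\zeta',\dots,\zeta^{(s-1)}$ is a complex basis for each $t$. On the space with coordinates $(t,z)$, $z\in\C^s$, declare $\partial_t,\zeta,i\zeta$ to be an orthonormal frame of $E$. The symbol is $\R\ltimes\C^s$, and $\fg_0$ is spanned by multiplication with $i$ on $\C^s$. The maps $z\mapsto z_0\pm z$ are isometries. A natural partial connection therefore has the form
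$$\nabla\partial_t=0,\qquad\nabla\zeta=\omega(t)\,dt\otimes i\zeta.$$

Here $\omega=\omega_\zeta$ is a smooth function of $j^q_t\zeta$, and we take $q\geq s-1$ minimal. By naturality, $\omega_{L\zeta}=\omega_\zeta$ for $L\in\mathrm{GL}(s,\C)$, and this group is transitive on the $(s-1)$-jets in question. On the other hand, $e^{it}\zeta$ defines the same structure as $\zeta$, so $\omega_{e^{it}\zeta}=\omega_\zeta+1$. Hence $q\geq s$, and $\omega^{(j)}$ depends nontrivially on $\zeta^{(q+j)}$ for every $j\geq0$.

Put $f=e^{-i\int\omega}\zeta$. Declare $\partial_t$ and the fields $f^{(j)},if^{(j)}$ with $j<s$ to be parallel, and let $TM_{j+1}=\C f^{(j)}$ for $1\leq j<s$. This is an adapted Cartan connection extending the partial one. Its curvature is nonzero only on $\partial_t\wedge TM_s$, which has degree $s+1$, so $\partial_b^{-1}\kappa=0$. An extension with this property is unique \cite[Lemma~4.1]{GS25}, so it is the given connection.

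Let $\zeta_j=(\partial_t-i\omega)^j\zeta$. For $1\leq j\leq s$, the difference $\zeta_j-\zeta^{(j)}$ is a combination of $\zeta,\dots,\zeta^{(j-1)}$. The coefficient of $\zeta$ is $-i\omega^{(j-1)}$ plus a polynomial in lower derivatives of $\omega$.

For $j<s$, the vector $\zeta_j$ is the projection of $\zeta^{(j)}$ to $TM_{j+1}$. The grading and $j^{s-1}_t\zeta$ thus determine $\omega^{(s-2)}$, so the grading has order at least $q+s-2\geq2s-2$. Next write $\nabla_{\partial_t}=\partial_t+\Gamma$ on $\C^s$-valued fields. Then $\zeta_j=(-\Gamma)^j\zeta$ for $j\leq s$. So $\Gamma$ and $j^s_t\zeta$ determine $\omega^{(s-1)}$, and $\nabla$ has order at least $2s-1$.
\end{proof}

\begin{remark}\label{re:Morimoto}
The same manifolds give a lower bound for Morimoto's normalization $\partial^*\kappa=0$ when $s\geq3$. Let $\zeta^{(s)}=i\rho(t)\zeta^{(s-1)}$ with $\rho$ real, and let $D$ be the shift matrix. Consider a complex frame $F=e^{i\vartheta}(\zeta,\dots,\zeta^{(s-1)})U$, with $U(t)$ unipotent and upper triangular, such that
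$$F^{-1}F'=D+Q,\qquad Q=\textstyle\sum_{k\geq1}q_k(t)(D^*)^k.$$
Declare $\partial_t$ and $F$ parallel. The only curvature is $\kappa(\partial_t,\cdot)=-Q$, and $[D^*,Q]=0$ gives $\partial^*\kappa=0$.

The equation for $F$ can be solved one superdiagonal at a time, because $[D,\cdot]$ maps each superdiagonal bijectively onto the vectors with sum zero in the preceding one. The $k$-th superdiagonal of $U$ is $i\rho^{(k-1)}u_k$ plus a polynomial in lower derivatives of $\rho$. Here $u_0=(0,\dots,0,1)$, and $u_{k+1}\in\R^{s-k-1}$ is obtained from $u_k$ by subtracting the mean and taking partial sums.

The vector $u_2(j)=j(s-1-j)/(2s)$ is nonzero, symmetric, and strictly monotone on its first half. If $u_k$ has these properties and length at least three, then $u_{k+1}$ is antisymmetric, with one strict sign before its midpoint. So $u_{k+2}$ has these properties too. Thus $u_k\neq0$ for the largest even $k\leq s-1$. Comparing $\rho=t^{k-1}$ with $\rho=0$ shows that Morimoto's grading has order at least $s+k-1$. This is $2s-2$ for odd $s$ and $2s-3$ for even $s$.
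\end{remark}

\end{document}
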